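\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\KL}{\mathcal{K}\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\allowdisplaybreaks

\title[A twisted fourth moment of the zeta-function]{A large sieve for
hyper-Kloosterman sums and a twisted fourth moment of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the mean of $\zeta(\frac12+it)^3\zeta(\frac12-it)B(\frac12-it)$ for
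Dirichlet polynomials $B$ of length beyond $T^{1/2}$. Arbitrary coefficients are
allowed up to $T^{31/61-\eps}$, and up to $T^{7/12-\eps}$ if they are supported on
smooth squarefree integers.

The main tool is a large sieve inequality for hyper-Kloosterman sums which goes
past the P\'olya--Vinogradov range. It also raises from $4/7$ to $7/12$ the
exponent of distribution of the ternary divisor function on average over smooth
squarefree moduli.
\end{abstract}

\maketitle

\section{Introduction}

The mean of $|\zeta(\frac12+it)|^{2k}$ is known asymptotically only for $k=1,2$.
Much of what we know about higher moments comes from inserting a Dirichlet
polynomial into these two cases, and is limited by the admissible length of that
polynomial. For the second moment, the length $T^{1/2}$ of Balasubramanian, Conrey
and Heath-Brown \cite{BCH} was extended to $T^{17/33}$ by Bettin, Chandee and
Radziwi\l\l\ \cite{BCR}, and to $T^{0.532}$ by Pascadi \cite{P}. For
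$|\zeta|^4=\zeta^2\overline{\zeta}^2$, Bettin, Bui, Li and Radziwi\l\l\
\cite{BBLR}, following Watt \cite{Watt} and Hughes and Young \cite{HY}, allow two
polynomials of length $T^{1/4-\eps}$. The total length is thus just below
$T^{1/2}$.

The same limit is met in the other fourth moment, that of
$\zeta^3\overline\zeta$. Fix a smooth function $\Phi$ supported in $[1,2]$, let
$B(z)=\sum_nb_nn^{-z}$, and put
\[
I(T)=\int_\R\zeta(\tfrac12+it)^3\zeta(\tfrac12-it)B(\tfrac12-it)
\Phi\Big(\frac tT\Big)dt .
\]
This is the inner product of $\zeta^3$ with $\zeta$ times a Dirichlet polynomial.
Such integrals underlie the lower bounds for the sixth moment, from Conrey and
Ghosh \cite{CG} to Wang \cite[Appendix A.2]{Wang}. The usual treatment, by
Dirichlet characters and the fourth moment of their $L$-functions, gives an error
$T^{1/2+\vartheta+\eps}$ when $B$ has length $T^\vartheta$, and so requires
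$\vartheta<1/2$. We go beyond this range.

Fix $0<\eta<1/200$. Let $\mathcal N$ be the set of positive integers $n$ such that
either $n\le T^{31/61-\eta}$, or
\begin{equation}\label{N}
n=sv,\quad (s,v)=1,\quad v\text{ squarefree},\quad
s\ge T^{\eta}\Big(\frac{n^2}T\Big)^{2},\quad
v\ge T^\eta\Big(\frac{n^2}T\Big)^{3/2}.
\end{equation}
This set lies in $[1,T^{7/12}]$ and is closed under taking divisors. It contains
every squarefree $n\le T^{7/12-\eta}$ whose prime factors are at most $T^\eta$, as
one sees by building up $v$ one prime at a time.

\begin{theorem}\label{main}
Let $b_n\ll_\eps n^\eps$ be complex numbers supported on $\mathcal N$, and define
\[
G_n(z)=\prod_{p^\nu\|n}(1-p^{-z})^4\bigg(\sum_{j\ge0}
\frac{d_4(p^{\nu+j})}{p^{jz}}-\frac{p^z}{p-1}d_4(p^{\nu-1})\bigg).
\]
Then
\[
I(T)=\sum_n\frac{b_n}{n}\int_\R\Phi\Big(\frac tT\Big)
\operatorname*{Res}_{z=1}\bigg(\zeta(z)^4G_n(z)
\Big(\frac t{2\pi}\Big)^{z-1}\bigg)dt+O_\eps\big(T^{1-\eta/8+\eps}\big).
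\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item We may take any $\vartheta<31/61$ with no condition on the support, and any
$\vartheta<7/12$ on sufficiently smooth squarefree integers. No convolution
structure is required of the $b_n$.
\item We have not been able to improve the exponent $1/4$ of \cite{BBLR} itself.
The integrand of $I(T)$ is not positive, and Theorem~\ref{main} gives no new bound
for $\zeta(\frac12+it)$.
\end{itemize}

The argument applies equally to $d_3$ in arithmetic progressions.

\begin{theorem}\label{d3}
Uniformly in the integer $a\ne0$ we have
\[
\sum_{\substack{n\in\mathcal N\\(n,a)=1}}\bigg|\sum_{m\equiv a\bmod n}
d_3(m)\Phi\Big(\frac mT\Big)-\frac1{\varphi(n)}\sum_{(m,n)=1}
d_3(m)\Phi\Big(\frac mT\Big)\bigg|\ll_\eps T^{1-\eta/8+\eps}.
\]
\end{theorem}

Exponents above $1/2$ for $d_3$ go back to Friedlander and Iwaniec \cite{FI} and
Heath-Brown \cite{HB}. On average over smooth squarefree moduli, the Type III
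estimate of Polymath \cite[\S7]{Poly}, which refines that of Zhang \cite{Z}, gives
the exponent $4/7$. Theorem~\ref{d3} replaces this by $7/12$.

The functional equation reduces both theorems to sums of
\[
K_q(x)=\frac{\sqrt q}{\varphi(q)}\sumstar_{\chi\bmod q}
\Big(\frac{\tau(\chi)}{\sqrt q}\Big)^3\overline\chi(x),
\]
where the star restricts to primitive characters. For $p\nmid x$ we have
$K_p(x)=\Kl_3(x;p)+O(p^{-2})$, where
$\Kl_3(x;p)=p^{-1}\sum_{y_1y_2y_3=x}\e((y_1+y_2+y_3)/p)$. Our main input is the
following inequality.

\begin{theorem}\label{sieve}
Let $N,S\ge1$ and let $v$ be squarefree. For $S\le s<2S$ with $(s,v)=1$, let
$|\beta_s|\le1$ and let $a_s$ be a unit modulo $sv$ whose class modulo $v$ does
not depend on $s$. Then
\[
\sum_{n\le N}\Big|\sum_s\beta_sK_{sv}(a_sn)\Big|^2\ll_\eps
(Sv)^\eps\Big(NS+S^{5/2}v^{1/4}\big(N+S^2+v^3\big)^{1/4}\Big).
\]
\end{theorem}

Completing the sum over $n$ and applying Deligne's bound to each term, as in
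\cite{Poly}, gives $NS+S^3v^{1/2}$. In the critical case $S=T^{1/3}$, $v=T^{1/4}$,
$N=T^{3/4}$, we save a further factor $v^{1/6}$ and reach the diagonal term.

To obtain this saving we treat the factor modulo $s$ as an arbitrary function on
the fractions $b/s$. Only nearby fractions interact. Those in a short arc
correspond to the lattice points of a small box, on which the factor modulo $v$
defines a matrix of complete exponential sums. The box can be kept fixed as the arc
moves, while the lattice basis supplies two free variables modulo $v$. We show that
the trace of the fourth power of the matrix has square-root cancellation in both.
One variable is handled by local monodromy, and the other by a positivity argument
involving the trace of a cube.

Traces of powers were used for related purposes by Guth and Maynard \cite{GM} and
by Pascadi \cite{P2}. The passage from a second moment to a generic bound follows
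Xu \cite{Xu}. For moduli which are nearly prime we use a bilinear estimate of
Kowalski, Michel and Sawin \cite{KMS}, and this is the source of the exponent
$31/61$.

\section{Proof of Theorem~\ref{main} and Theorem~\ref{d3}}

\subsection{Sums over primitive characters}
For $k\in\{3,4\}$, $X>0$ and a rational number $a$ whose numerator and denominator
are prime to $q$, put
\[
\mathcal E_k(q;X,a)=\frac1{\varphi(q)}\sumstar_{\chi\bmod q}\overline\chi(a)
\Big(\frac{\overline{\tau(\chi)}}{q}\Big)^{k-3}
\sum_md_k(m)\chi(m)\Phi\Big(\frac m{q^{k-3}X}\Big).
\]
In Section~\ref{dual} we deduce the following from Theorem~\ref{sieve}.

\begin{proposition}\label{prop}
Uniformly in $X$ and $a$ we have
\[
\sum_{\substack{q\in\mathcal N,\ q>1\\(q,a)=1}}|\mathcal E_k(q;X,a)|
\ll(X+T)T^{-\eta/8+\eps}.
\]
\end{proposition}

\subsection{Stationary phase}
Write $\zeta(\frac12-it)=\mathcal X(t)\zeta(\frac12+it)$, so that
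$\mathcal X(t)=(t/2\pi e)^{it}e^{-i\pi/4}+O(1/t)$ for $t\ge1$. Let
$f(x)=\e(-x)\Phi(2\pi x/T)$, and denote Mellin transforms by a tilde. By
stationary phase,
\[
\widetilde f(\tfrac12+it)=\mathcal X(t)\Phi(t/T)+O(1/T)\qquad(T/2\le t\le3T).
\]
Integration by parts shows that $\widetilde f(z)\ll(T+|z|)^{-10}$ elsewhere on
this line, and also near $z=1$. We apply Mellin inversion to
$\sum_md_4(m)f(m/n)$, move to the line $\operatorname{Re}z=\frac12$, and bound the
errors by the fourth moment of $\zeta$. This gives
\begin{equation}\label{phase}
I(T)=2\pi\sum_n\frac{b_n}n\sum_md_4(m)\e\Big(-\frac mn\Big)
\Phi\Big(\frac{2\pi m}{nT}\Big)+O(T^{1/2}).
\end{equation}
Let $g=(m,n)$. Expanding in characters modulo $n/g$ and sorting them by conductor,
we have
\begin{equation}\label{expand}
\e\Big(-\frac mn\Big)=\sum_{\substack{lq=n/g\\(l,q)=1}}
\frac{\mu(l)}{\varphi(l)\varphi(q)}\sumstar_{\chi\bmod q}
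\overline\chi(l)\overline{\tau(\chi)}\chi\Big(\frac mg\Big).
\end{equation}

\subsection{The principal characters}
The term $q=1$ of \eqref{expand} is $c_n(m)/\varphi(n)$, where $c_n$ is the
Ramanujan sum. Comparing Euler factors,
\[
\sum_m\frac{d_4(m)c_n(m)}{\varphi(n)m^z}=\zeta(z)^4n^{-z}G_n(z).
\]
We use Mellin inversion and move to $\operatorname{Re}z=\frac12$, where
$G_n(z)\ll n^\eps$. The residue at $z=1$ gives the main term of
Theorem~\ref{main}, and the new integral contributes $O(T^{1/2+\eps})$ to
\eqref{phase}.

\subsection{The non-principal characters}
For $\nu\ge0$, the series $(1-x)^4\sum_jd_4(p^{\nu+j})x^j$ is a polynomial of
degree at most $3$. Hence
\[
\sum_{(m,l)=1}\frac{d_4(gm)\chi(m)}{m^z}
=L(z,\chi)^4\sum_{r\mid(gl)^4}\frac{c_{g,l}(r)\chi(r)}{r^z},
\]
with coefficients $c_{g,l}(r)\ll(gl)^\eps$ independent of $\chi$. Since
$\mathcal N$ is closed under taking divisors, the terms $q>1$ contribute to
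\eqref{phase}
\[
\ll T^\eps\sum_{g,l\le T}\frac1{gl\varphi(l)}\sum_{r\mid(gl)^4}\
\sum_{\substack{q\in\mathcal N,\ q>1\\(q,lr)=1}}
\Big|\mathcal E_4\Big(q;\frac{lT}{2\pi r},\frac lr\Big)\Big|.
\]
By Proposition~\ref{prop} the innermost sum is $\ll lT^{1-\eta/8+\eps}$, and
Theorem~\ref{main} follows.

\subsection{Proof of Theorem~\ref{d3}}
We detect the congruence by characters, write $n=lq$ with $q$ the conductor, and
expand the factor $\prod_{p\mid l}(1-\chi(p)p^{-z})^3$. The sum to be estimated is
then
\[
\ll T^\eps\sum_{l\le T}\frac1{\varphi(l)}\sum_{r\mid l^3}\
\sum_{\substack{q\in\mathcal N,\ q>1\\(q,ar)=1}}
\Big|\mathcal E_3\Big(q;\frac Tr,\frac ar\Big)\Big|\ll T^{1-\eta/8+\eps}.
\]

\section{The dual sum}\label{dual}

In this section we prove Proposition~\ref{prop}, assuming Theorem~\ref{sieve}.

\subsection{Properties of $K_q$}
Orthogonality and the multiplicativity of Gauss sums give, for $(s,v)=1$,
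\begin{equation}\label{mult}
\sum_{x\bmod q}|K_q(x)|^2\le q,\qquad
K_{sv}(x)=K_s(x\overline v^3)K_v(x\overline s^3).
\end{equation}
Next, $\overline\chi(x)\tau(\chi)=\sum_b\chi(b)\e(bx/q)$ for primitive $\chi$, and
$\tau(\chi)^2=\sum_y\chi(y)S(1,y;q)$. Therefore
\begin{equation}\label{fourier}
K_q(x)=q^{-1/2}\sum_{\substack{b\bmod q\\(b,q)=1}}f_q(b)\e\Big(\frac{bx}q\Big),
\end{equation}
where, by Weil's bound,
\[
f_q(b)=\sum_{d\mid q}\frac{\mu(q/d)\varphi(d)}{\varphi(q)\sqrt q}
\sum_{\substack{y\bmod q,\ (y,q)=1\\by\equiv1\bmod d}}S(1,y;q)\ll q^\eps .
\]

We recall from \cite[4.1.1, 7.4.1]{K1} that $\Kl_3$ is the trace function of a
lisse sheaf $\KL_3$ on $\mathbb G_m$ of rank $3$ and weight $0$. It is unipotent
at $0$ with a single Jordan block, and all its slopes at $\infty$ equal $1/3$. In
particular $K_p\ll1$. For units $a,a'$ modulo $p$ we have
\begin{equation}\label{corr}
\sum_{n\bmod p}K_p(an)\overline{K_p(a'n)}\e\Big(\frac{tn}p\Big)=
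\begin{cases}O(p^{1/2}),&t\not\equiv0,\\
p\,\mathbf 1_{a\equiv a'}+O(1),&t\equiv0.\end{cases}
\end{equation}
The first case follows from Deligne's theorem \cite{D}, as the sheaf involved has
all slopes $1$ at $\infty$. The second follows from orthogonality.

Finally, \cite[Theorem 1.3]{KMS} gives
\begin{equation}\label{kms}
\sum_{m\le M}\sum_{n\in J}\alpha_m\Kl_3(amn;p)\ll
p^\eps\|\alpha\|_2M^{1/2}L\Big(\frac{p^3}{M^2L^5}\Big)^{1/12}
\end{equation}
for $p\nmid a$ and an interval $J\subset[1,p-1]$ of length $L$, provided that
$M\le L^2$ and $ML<p^{3/2}$. If $M\le p^{2/3}$ we may drop the condition
$M\le L^2$, since \eqref{kms} is trivial when it fails.

\subsection{The functional equation}
It suffices to treat a range $Q\le q<2Q$. Put
\[
\delta=\eta/4,\qquad A=Q^2/T,\qquad D=AT^\delta,\qquad\Delta=AT^{2\delta}.
\]
Mellin inversion and the classical bound
$\sum^*_\chi|L(\frac12+it,\chi)|^4\ll(q(1+|t|))^{1+\eps}$ give
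\begin{equation}\label{triv}
\mathcal E_k(q;X,a)\ll q^\eps X^{1/2}.
\end{equation}
This is sufficient if $D\le1$ or $X\le T/D$, so we assume that $D>1$ and $X>T/D$.

Let $\gamma_\pm(z)$ be the gamma factor in
$L(z,\chi)=\tau(\chi)q^{-z}\gamma_\pm(z)L(1-z,\overline\chi)$, where
$\chi(-1)=\pm1$. It is holomorphic for $\operatorname{Re}z<1$. We find that
\[
\mathcal E_k(q;X,a)=\frac q2\sum_\pm\sum_{n\ge1}\frac{d_k(n)}n
\big(K_q(an)\pm K_q(-an)\big)V_\pm\Big(\frac{nX}{q^3}\Big),
\]
where
\[
V_\pm(y)=\frac1{2\pi i}\int_{(1-\eps)}\gamma_\pm(z)^k\widetilde\Phi(z)y^zdz
\]
decays rapidly as $y\to\infty$. Write $n=n_1n_2n_3n_4$, with $n_1=1$ if $k=3$, and
localize $Z_i\le n_i<2Z_i$. We may suppose that $Z_1\le\dots\le Z_4$ and that
\begin{equation}\label{Zrange}
Z:=Z_1Z_2Z_3Z_4\le T^\eps Q^3/X\le Q\Delta^2 .
\end{equation}
We insert the integral for $V_\pm$ and remove the factors $n_i^{z-1}$ by partial
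summation. This leaves a factor $O(T^\eps X/Q^2)$ times sums
\[
\mathcal S_q=\sum_{n_1\in J_1}\cdots\sum_{n_4\in J_4}K_q(\pm an_1n_2n_3n_4),
\]
with intervals $J_i\subset[Z_i,2Z_i)$ independent of $q$. A set of moduli
therefore contributes $O((X+T)T^{-\delta+\eps})$ if, summing over that set,
\begin{equation}\label{goal}
\sum_q|\mathcal S_q|\ll T^\eps QN/D,\qquad\text{where }N=16\max(Z,QA).
\end{equation}

\subsection{Factorable moduli}
Call $q$ \emph{factorable} if $q=sv$ with $(s,v)=1$, $v$ squarefree,
$s\ge\Delta^2$ and $v\ge\Delta^{3/2}$. Every $q$ satisfying \eqref{N} is
factorable. Choose one factorization for each such $q$, and localize $s\asymp S$,
$v\asymp V$. For each $v$ we apply the Cauchy--Schwarz inequality in $n$ and then
Theorem~\ref{sieve}. Since $N\gg SVA$,
\begin{align*}
\Big(\frac1{QN}\sum_q|\mathcal S_q|\Big)^2
&\ll T^\eps\Big(\frac1S+\frac{S^{1/2}V^{1/4}}{N^{3/4}}
+\frac{SV^{1/4}}N+\frac{S^{1/2}V}N\Big)\\
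&\ll T^\eps\Big(\frac1S+\frac1{S^{1/4}V^{1/2}A^{3/4}}
+\frac1{V^{3/4}A}+\frac1{S^{1/2}A}\Big)\ll\frac{T^\eps}{A\Delta}.
\end{align*}
As $A\Delta=D^2$, this is \eqref{goal}.

\subsection{The remaining moduli}
These occur only when $Q\le T^{31/61-\eta}$, and then
\begin{equation}\label{31}
\Delta^{31}\le Q.
\end{equation}
There are $O(QD^{-1/2})$ moduli whose squarefull part exceeds $D$, and
\eqref{triv} suffices for them. For any other $q$, let $p$ be the largest prime
with $p\,\|\,q$. If $p<\Delta^2$, some product of primes exactly dividing $q$ lies
in $[\Delta^2,\Delta^4]$, and $q$ is factorable. It is also factorable if $p$ and
$q/p$ are both at least $\Delta^2$. We are left with
\[
q=cp,\qquad c<\Delta^2,\qquad p\nmid c,
\]
and for these we show that $\mathcal S_q\ll T^\eps N/D$ individually. By
\eqref{mult} we have $\mathcal S_q\ll T^\eps(Z+c)$, so we may assume that
$Z\ge Q/\Delta$. The comparisons of sizes below follow from this, \eqref{Zrange}
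and \eqref{31}.

Suppose first that $Z_1Z_2\ge D^2$. Then one of $Z_2$ and $Z_1Z_2$, say $M$, lies
in $[D^2,Z^{1/3}]$. We group the variables into $m\asymp M$ and $n\asymp L=Z/M$,
and apply the Cauchy--Schwarz inequality in $n$. For $m\ne m'$, we split $n$ into
classes modulo $c$ and complete the sum modulo $p$. By \eqref{mult} and
\eqref{corr},
\[
\sum_{n\le16L}K_q(\pm amn)\overline{K_q(\pm am'n)}\ll L/p+cp^{1/2}\log p .
\]
Thus
\[
|\mathcal S_q|^2\ll T^\eps Z^2\Big(\frac1M+\frac1p+\frac{cp^{1/2}}L\Big)
\ll T^\eps Z^2D^{-2}.
\]

Suppose now that $Z_1Z_2<D^2$. Then $Z_4\ge Z^{1/2}/D$, and
$M=8Z/Z_4\le p^{2/3}$ for large $T$. Put $m=n_1n_2n_3$ and $n_4=x+cj$ with
$1\le x\le c$. The factor $K_c$ depends only on $m$ and $x$, while the argument of
$K_p$ is a fixed unit times $m(x\overline c+j)$. Complete periods in $j$
contribute nothing, so for each $x$ we may apply \eqref{kms} to at most two
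intervals of length $\ll Z_4/c$. Summing over $x$ by means of \eqref{mult}, we get
\[
\mathcal S_q\ll T^\eps cM^{5/6}(Z_4/c)^{7/12}p^{1/4}
\ll T^\eps Z^{17/24}D^{1/4}\Delta^{1/3}Q^{1/4}.
\]
This is $\ll T^\eps N/D$ if $D^{30}\Delta^8Q^6\le(QA)^7$, that is, if
$A^{31}T^{46\delta}\le Q$. The last inequality follows from \eqref{31}, and
Proposition~\ref{prop} is proved.

\section{The large sieve inequality}

Let $a$ be the common class of the $a_s$ modulo $v$. Define
\[
C_v(s,s',w)=v^{-1/2}\sum_{n\bmod v}K_v(an\overline s^3)
\overline{K_v(an\overline{s'}^3)}\e\Big(\frac{nw\overline{ss'}}v\Big)
\]
if $(ss',v)=1$, and $C_v(s,s',w)=0$ otherwise. For $\sigma,\bu,\bu'\in\Z^2$ put
\[
\Gamma_\sigma(\bu,\bu')=C_v\big(\sigma\cdot\bu,\ \sigma\cdot\bu',\
\det(\bu,\bu')\big).
\]
This kernel is Hermitian. By \eqref{mult} it is the product of the analogous
kernels modulo the primes $p\mid v$, each with its own unit $a$.

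Write $\bu\sim\bu'$ modulo $p$ if $\bu'\equiv\omega\bu$ for some $\omega$ with
$\omega^3\equiv1$. Let $g(\bu,\bu')$ be the product of the primes $p\mid v$ for
which this holds. Then $g(\bu,\bu')$ divides $\det(\bu,\bu')$, and \eqref{corr}
gives
\begin{equation}\label{entry}
\Gamma_\sigma(\bu,\bu')\ll v^\eps g(\bu,\bu')^{1/2}.
\end{equation}

\begin{lemma}\label{trace}
Let $1\le W\le v$, $U_1U_2\asymp W$ and $U=\min(U_1,U_2)\gg W^{1/3}$. Let
$E_\sigma$ be the matrix indexed by the $\bu\in\Z^2$ with $|u_i|\le U_i$, whose
entries are $\Gamma_\sigma(\bu,\bu')$ if $g(\bu,\bu')\le W^{1/6}$, and $0$
otherwise. Then
\[
v^{-2}\sum_{\sigma\in(\Z/v\Z)^2}\tr E_\sigma^4\ll v^\eps W^4U^{-2}.
\]
\end{lemma}

We first show how this implies the theorem.

\subsection{Proof of Theorem~\ref{sieve}}
Call the sum $\mathcal L$. We suppress factors $(Sv)^\eps$. Increasing $N$, we may
assume that $N\ge S^2+v$. Put
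\[
h=\frac v{2N}\le\frac12,\qquad W=S^2h\le v .
\]
By \eqref{mult}, \eqref{fourier} and the reciprocity law
$\overline v/s+\overline s/v\equiv1/(sv)\pmod1$, the inner sum equals
\[
S^{-1/2}\sum_{x=b/s\in[0,1)}\gamma(x)\phi_x(n)\e\Big(\frac{nx}v\Big),\qquad
\phi_x(n)=K_v(an\overline s^3)\e\Big(-\frac{nb\overline s}v\Big).
\]
Here $x$ runs over reduced fractions with $S\le s<2S$ and $(s,v)=1$, and
$\gamma(x)\ll1$. Extend $\gamma$ with period $1$, and set
\[
F_\theta=\sum_{\theta<x\le\theta+h}\gamma(x)\phi_x\in\ell^2(\Z/v\Z).
\]
We argue as in Gallagher's lemma. For each $n$, the function
$F_\theta(n)\e(n\theta/v)$ has period $1$ in $\theta$, and
\[
\int_0^1F_\theta(n)\e\Big(\frac{n\theta}v\Big)d\theta=
\int_{-h}^0\e\Big(\frac{n\theta}v\Big)d\theta
\sum_{x\in[0,1)}\gamma(x)\phi_x(n)\e\Big(\frac{nx}v\Big).
\]
The integral on the right has modulus $\gg h$ for $1\le n\le N$. Bessel's
inequality in each class modulo $v$ now gives
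\begin{equation}\label{gall}
\mathcal L\ll S^{-1}h^{-2}\int_0^1\|F_\theta\|^2d\theta .
\end{equation}

Expand $\|F_\theta\|^2$. Since $\|\phi_x\|^2\le v$, the terms $x=x'$ contribute
$O(NS)$ to \eqref{gall}. An arc $(\theta,\theta+h]$ contains $O(1+W)$ fractions,
so we are done if $W<1$. Assume that $W\ge1$. The other terms amount to
$v^{1/2}R(\theta)$, where
\[
R(\theta)=\sum_{\substack{\theta<x,x'\le\theta+h\\x\ne x'}}
\gamma(x)\overline{\gamma(x')}C_v(s,s',w),\qquad w=b's-bs'.
\]
Here $0<|w|\le4W$, and there are $O(1)$ choices of $x'$ for given $x$ and $w$.
Since $C_v(s,s',w)\ll(w,v)^{1/2}$, we have
\begin{equation}\label{Rtriv}
R(\theta)\ll W^2 .
\end{equation}
We claim that
\begin{equation}\label{Rmean}
\int_0^1|R(\theta)|\,d\theta\ll W^{7/4}(1+v^2h)^{1/4}.
\end{equation}
Inserted in \eqref{gall}, this contributes $O(S^{5/2}v^{1/4}(N+v^3)^{1/4})$, as
required.

To prove \eqref{Rmean}, consider the norm
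\[
\|(b,s)\|_\theta=\max\Big(\frac{|s|}{2S},\frac{|b-\theta s|}{2Sh}\Big),
\]
whose unit ball has area $16W$. By Minkowski's theorem, $\Z^2$ has a basis
$(\rho_1,\sigma_1),(\rho_2,\sigma_2)$ with $\sigma_1\rho_2-\sigma_2\rho_1=1$ whose
norms $\lambda_1\le\lambda_2$ satisfy $\lambda_1\lambda_2\asymp1/W$. Fix a
measurable choice, and write $\sigma(\theta)=(\sigma_1,\sigma_2)$. Each fraction
in the arc has
\[
(b,s)=u_1(\rho_1,\sigma_1)+u_2(\rho_2,\sigma_2),
\]
and $u_i\ll1/\lambda_i$ by Cramer's rule. In these coordinates
$C_v(s,s',w)=\Gamma_{\sigma(\theta)}(\bu,\bu')$.

For $\Lambda$ a power of $2$, let $\Theta_\Lambda$ be the set of
$\theta\in[0,1)$ with $\Lambda\le(\lambda_1\sqrt W)^{-1}<2\Lambda$. It is empty
unless $\Lambda\gg1$. We need two estimates for its measure.

First, $|\Theta_\Lambda|\ll\Lambda^{-2}$. Indeed, $\sigma_1=0$ forces
$\Lambda\ll1$. Otherwise $|\sigma_1|\le2S\lambda_1$, and $\theta\sigma_1$ is
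within $2Sh\lambda_1$ of an integer. Summing over $\sigma_1$ gives the estimate.

Secondly, each value of $\sigma(\theta)$ is taken on a set of measure $O(h)$.
Indeed, the determinant condition gives
$1\le2Sh(|\sigma_1|\lambda_2+|\sigma_2|\lambda_1)$, so that
$|\sigma_i|\gg S\lambda_i$ for some $i$. Then $|\theta-\rho_i/\sigma_i|\ll h$, and
$\rho_i/\sigma_i$ is determined modulo $1$ by $\sigma$.

By \eqref{Rtriv}, the sets with $\Lambda>W^{1/8}$ contribute $O(W^{7/4})$ to
\eqref{Rmean}. Let $\Lambda\le W^{1/8}$. For $\theta\in\Theta_\Lambda$ the vectors
$\bu$ lie in a fixed box with $U_1\asymp\Lambda\sqrt W$ and
$U_2\asymp\sqrt W/\Lambda$. By \eqref{entry}, the pairs with
$g(\bu,\bu')>W^{1/6}$ contribute to $R(\theta)$
\[
\ll W\sum_{\substack{g\mid v\\W^{1/6}<g\le4W}}g^{1/2}
\Big(\frac{U_1}g+1\Big)\Big(\frac{U_2}g+1\Big)\ll W^{7/4}.
\]
The remaining pairs contribute
$\ll W\|E_{\sigma(\theta)}\|\le W(\tr E_{\sigma(\theta)}^4)^{1/4}$. Moreover
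$\sigma_1\ll\Lambda^{-1}h^{-1/2}$ and $\sigma_2\ll\Lambda h^{-1/2}$. We cover
these ranges by complete residue systems modulo $v$, and use H\"older's inequality
and Lemma~\ref{trace}:
\begin{align*}
\int_{\Theta_\Lambda}\big(\tr E_{\sigma(\theta)}^4\big)^{1/4}d\theta
&\ll\Lambda^{-3/2}\Big(h\big(\Lambda^{-1}h^{-1/2}+v\big)
\big(\Lambda h^{-1/2}+v\big)\Lambda^2W^3\Big)^{1/4}\\
&\ll\Lambda^{-3/4}W^{3/4}(1+v^2h)^{1/4}.
\end{align*}
Summing over $\Lambda$ proves \eqref{Rmean}.

\subsection{Proof of Lemma~\ref{trace}}
For a prime modulus $p$ and $\bU=(\bu_1,\dots,\bu_4)\in\F_p^8$, put
\[
\Sigma_p(\bU)=\sum_{\sigma\in\F_p^2}\prod_{i=1}^4\Gamma_\sigma(\bu_i,\bu_{i+1}),
\]
with indices taken cyclically. The next lemma is proved in
Section~\ref{complete}. By the degree of a variety we mean the sum of the degrees
of its components.

\begin{lemma}\label{strat}
There are closed subvarieties
$\mathcal Z_0=\mathbb A^8,\mathcal Z_1,\dots,\mathcal Z_6$ of $\mathbb A^8$ over
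$\overline\F_p$, of bounded degree and with
$\operatorname{codim}\mathcal Z_j\ge j$, having the following property. For each
$\bU\in\F_p^8$ there is $j$ such that
\[
\bU\in\mathcal Z_j\qquad\text{and}\qquad\Sigma_p(\bU)\ll p^{1+j/2},
\]
and $j\le2$ unless $\bu_i\sim\bu_{i+1}$ for some $i$. All the bounds are absolute.
\end{lemma}

Expanding the trace, we must sum $\prod_{p\mid v}p^{-2}\Sigma_p(\bU)$ over the
quadruples in the box with $g(\bu_i,\bu_{i+1})\le W^{1/6}$ for all $i$. For each
of these, Lemma~\ref{strat} provides exponents $j_p$, and the primes with
$j_p\ge3$ have product at most $W^{2/3}\ll U^2$.

Slice $\mathcal Z_{j_p}$ by fixing the eight coordinates of $\bU$ one after
another. The dimension fails to drop at $j_p$ or more of the eight steps; choose
a set $\mathcal J_p$ of exactly $j_p$ such steps. Given the earlier coordinates,
there are only $O(1)$ values modulo $p$ of the next one for which the dimension
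does not drop.

There are $O(v^\eps)$ choices for the family $(\mathcal J_p)_{p\mid v}$. Fix one,
and for $1\le k\le8$ let $v_k$ be the product of the primes $p$ with
$k\in\mathcal J_p$. The number of corresponding quadruples is
$\ll v^\eps W^4\prod_k\min(v_k,U)^{-1}$, and each contributes
$\ll v^{-1+\eps}\prod_kv_k^{1/2}$. If exactly $m$ of the $v_k$ exceed $U$, the
total is therefore
\[
\ll v^{-1+\eps}W^4U^{-m}\prod_{v_k>U}v_k^{1/2}.
\]
For $m\le2$ the product is at most $v^{m/2}$. For $m>2$ it is $\ll vU^{m-2}$,
because only primes with $j_p\ge3$ divide more than two of the $v_k$. As
$U^2\ll v$, both cases give $O(v^\eps W^4U^{-2})$.

\section{The complete sums}\label{complete}

It remains to prove Lemma~\ref{strat}, and we may assume that $p>3$. We replace
$K_p$ by $\Kl_3$, extended by zero at $0$. This changes each factor
$\Gamma_\sigma$ by $O(p^{-3/2})$, which is harmless in all the cases below. The
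definitions then make sense over every extension $\F_q$ of $\F_p$, with the
additive character $\psi(x)=\e(\operatorname{Tr}(x)/p)$, and \eqref{corr}
continues to hold with $q$ in place of $p$. All implied constants in this section
are absolute.

Let $H_\sigma$ be the matrix indexed by $\F_q^2$ with entries
$\Gamma_\sigma(\bu,\bu')$ if $\det(\bu,\bu')\ne0$, and $0$ otherwise. Its entries
are $O(1)$. For $\ell\in\{3,4\}$ and $\bU=(\bu_1,\dots,\bu_\ell)$, put
\[
P(\bU,\sigma)=\prod_{i\bmod\ell}H_\sigma(\bu_i,\bu_{i+1}),\qquad
\Sigma^{(\ell)}(\bU)=\sum_{\sigma\in\F_q^2}P(\bU,\sigma).
\]
Call $\bU$ \emph{exceptional} in either of the following cases:
\begin{itemize}
\item[(a)] for some non-zero $\mu\in\overline\F_p^2$, the value
$(\mu\cdot\bu_i)^3$ is independent of $i$;
\item[(b)] $\ell=4$, and $\bu_1\sim\bu_3$, or $\bu_2\sim\bu_4$, or
$\det(\bu_1,\bu_3)=\det(\bu_2,\bu_4)=0$.
\end{itemize}
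The exceptional tuples lie in a variety of codimension $\ell-2$ and bounded
degree.

\subsection{Cancellation along lines}

\begin{lemma}\label{line}
If $\bU$ is not exceptional, then
$\sum_{t\in\F_q^\times}P(\bU,t\sigma)\ll q^{1/2}$ for all $\sigma$ outside $O(1)$
lines through the origin. In particular $\Sigma^{(\ell)}(\bU)\ll q^{3/2}$.
\end{lemma}

\begin{proof}
We may assume that every $w_i=\det(\bu_i,\bu_{i+1})$ is non-zero. Put
$s_i=\sigma\cdot\bu_i$. Discarding $O(1)$ lines, we have $s_i\ne0$ and
$s_i^3\ne s_{i+1}^3$. The substitution $n\mapsto t^3n$ gives
\begin{equation}\label{scale}
H_{t\sigma}(\bu_i,\bu_{i+1})=q^{-1/2}\sum_{n\ne0}
\Kl_3\Big(\frac{an}{s_i^3}\Big)\overline{\Kl_3\Big(\frac{an}{s_{i+1}^3}\Big)}
\psi\Big(\frac{tw_in}{s_is_{i+1}}\Big).
\end{equation}

Let $\mathcal F_i$ be the middle extension to $\mathbb A^1$ of
$[\times a/s_i^3]^*\KL_3\otimes[\times a/s_{i+1}^3]^*\KL_3^\vee$. It has rank $9$,
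and is tame at $0$ with stalk of dimension $3$. As a representation of the inertia
group at $\infty$, the sheaf $\KL_3$ is
$[x\mapsto x^3]_*\mathcal L_{\psi(3x)}$; see \cite[10.4.5]{K1}. By Mackey's
formula, $\mathcal F_i$ is locally at $\infty$ isomorphic to
\[
\bigoplus_{\omega^3=1}[\times\kappa_{i,\omega}]^*\KL_3,\qquad
\kappa_{i,\omega}=a\Big(\frac1{s_i}-\frac\omega{s_{i+1}}\Big)^3\ne0 .
\]
Its Fourier transform is thus pure, and lisse of rank $6$ on $\mathbb G_m$.

Laumon's stationary phase principle \cite[\S7.4]{K2} describes this Fourier
transform at $0$. It is an extension of the local Fourier transform of
$\mathcal F_i$ at $\infty$ by $H^1_c(\mathbb A^1,\mathcal F_i)$, and the latter
has dimension $3+6-9=0$. The same principle applies to $[\times\kappa]^*\KL_3$,
whose Fourier transform is $[y\mapsto-\kappa/y]^*\KL_2$. On that sheaf the wild
inertia group at $0$ acts through the characters
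$\mathcal L_{\psi(\pm2\sqrt{-\kappa/y})}$.

Consequently \eqref{scale} is, up to sign and an error $O(q^{-1/2})$, the trace
function in $t$ of a lisse sheaf on $\mathbb G_m$ of weight $0$ and bounded
conductor. The wild inertia group at $t=0$ acts on it through the six characters
$\mathcal L_{\psi(2c_i/\sqrt t)}$, where
\[
c_i^2=-\frac{aL_i^3}{w_is_i^2s_{i+1}^2},\qquad
L_i=s_{i+1}-\omega_is_i,\qquad\omega_i^3=1 .
\]
Suppose that $c_1+\dots+c_\ell\ne0$ for every choice of the $\omega_i$ and of the
square roots. Then the tensor product of the $\ell$ sheaves is totally wild at
$0$, its $H^2_c$ vanishes, and Deligne's theorem gives the required bound.

The product of $c_1+\dots+c_\ell$ over all the choices is a homogeneous rational
function of $\sigma$, with numerator and denominator of bounded degree. So it
suffices to show that no such sum vanishes identically in $\sigma$. Suppose that
one does. We then have a relation
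\[
\sum_i\xi_i\frac{L_i^{3/2}}{s_is_{i+1}}=0,\qquad\xi_i\in\overline\F_p^\times .
\]
Square roots of pairwise non-proportional linear forms are linearly independent
over $\overline\F_p(\sigma_1,\sigma_2)$. Hence the relation holds separately on
each class of proportional forms $L_i$, and no class has just one element. If all
the $L_i$ are proportional, their common zero $\mu$ puts us in case (a).

Otherwise $\ell=4$, and there is a class $\{i,j\}$ for which $s_is_{i+1}$ is
proportional to $s_js_{j+1}$. If $j=i+2$, then
$\det(\bu_1,\bu_3)=\det(\bu_2,\bu_4)=0$. If $j=i+1$, then
$\bu_{i+2}=\lambda\bu_i$ for some $\lambda$, and the proportionality of $L_i$ and
$L_{i+1}$ gives $\lambda=\omega_i\omega_{i+1}$. Either way we are in case (b),
which is a contradiction.
\end{proof}

\subsection{Cancellation in the second variable}

\begin{lemma}\label{moment}
We have $\sum_{\bU\in\F_q^8}|\Sigma^{(4)}(\bU)|^2\ll q^{32/3}$.
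\end{lemma}

\begin{proof}
Let $M_{\sigma,\sigma'}$ be the entrywise product of $H_\sigma$ and
$\overline{H_{\sigma'}}$. It is Hermitian of size $q^2$, and
\begin{equation}\label{tr}
\sum_\bU|\Sigma^{(\ell)}(\bU)|^2=\sum_{\sigma,\sigma'}\tr M_{\sigma,\sigma'}^\ell .
\end{equation}

The full matrix $\Gamma_\sigma$ is positive semidefinite. Indeed, for
$\sigma\ne0$ we can choose a linear form $b=b(\bu)$ with
$\det(\bu,\bu')=b's-bs'$, where $s=\sigma\cdot\bu$. Then $q^{1/2}\Gamma_\sigma$ is
the Gram matrix of the functions $\Kl_3(an/s^3)\psi(-nb/s)$, taken to be zero when
$s=0$. By Schur's product theorem, the entrywise product of $\Gamma_\sigma$ and
$\overline{\Gamma_{\sigma'}}$ is also positive semidefinite. By the second case of
\eqref{corr}, it differs from $M_{\sigma,\sigma'}$ by a Hermitian matrix whose
rows have $\ell^1$-norm $O(q)$. So every negative eigenvalue of
$M_{\sigma,\sigma'}$ is $O(q)$. Writing $\|M\|_3^3$ for the sum of the cubes of
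the moduli of the eigenvalues, we deduce that
\[
\|M_{\sigma,\sigma'}\|_3^3=\tr M_{\sigma,\sigma'}^3+O(q^5).
\]
For $\ell=3$, Lemma~\ref{line} shows that \eqref{tr} is
$\ll q^6\cdot q^3+q^5\cdot q^4$. Hence
\begin{equation}\label{cube}
\sum_{\sigma,\sigma'}\|M_{\sigma,\sigma'}\|_3^3\ll q^9 .
\end{equation}

For $g\in SL_2(\F_q)$ and $\lambda\in\F_q^\times$ we have
\[
H_\sigma(g\bu,g\bu')=H_{g^t\sigma}(\bu,\bu'),\qquad
H_\sigma(\lambda\bu,\lambda\bu')=H_{\lambda^3\sigma}(\bu,\bu'),
\]
the second by \eqref{scale}. So when $\det(\sigma,\sigma')\ne0$, the spectrum of
$M_{\sigma,\sigma'}$ depends only on the class of this determinant modulo sixth
powers. Each class contains $\gg q^4$ pairs, and \eqref{cube} gives
$\|M_{\sigma,\sigma'}\|_3^3\ll q^5$. It follows that
$\tr M_{\sigma,\sigma'}^4\ll q^{20/3}$. These pairs contribute $O(q^{32/3})$ to
\eqref{tr} for $\ell=4$.

The proportional pairs contribute
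\[
\sum_\bU\ \sum_{\sigma\in\mathbb P^1(\F_q)}
\Big|\sum_{t\ne0}P(\bU,t\sigma)\Big|^2\ll q^8\cdot q^2+q^6\cdot q^3\ll q^{10},
\]
by Lemma~\ref{line} again.
\end{proof}

Lemma~\ref{moment} saves only $q^{1/6}$ on average over Lemma~\ref{line}. Because
weights are integers, this is enough.

\begin{lemma}\label{generic}
There is a hypersurface of bounded degree in $\mathbb A^8$ such that
$\Sigma^{(4)}(\bU)\ll p$ for all $\bU\in\F_p^8$ outside it.
\end{lemma}

\begin{proof}
Over all the fields $\F_q$, the function $\Sigma^{(4)}$ is the trace function of a
single complex on $\mathbb A^8$. It is built from Artin--Schreier sheaves by a
fixed sequence of pullbacks, tensor products, direct images with compact support
and Tate twists. By \cite{D} it is mixed with integer weights. By
\cite[Theorems 6.8 and 6.23]{SFFK} its complexity is absolutely bounded, and so
its cohomology sheaves are lisse, of bounded total rank, on the complement
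$\Omega$ of a hypersurface of bounded degree.

On $\Omega$ we may therefore write $\Sigma^{(4)}=\sum_in_it_i$. Here the $n_i$ are
non-zero integers, and the $t_i$ are the trace functions of pairwise
non-isomorphic irreducible pure lisse sheaves. If the sum is empty there is
nothing to prove. Otherwise let $\nu$ be the largest weight that occurs. By
Deligne's theorem and Schur's lemma, the mean value over $r\ge1$ of
\[
p^{-r(8+\nu)}\sum_{\bU\in\Omega(\F_{p^r})}|\Sigma^{(4)}(\bU)|^2
\]
is the sum of $n_i^2$ over the sheaves of weight $\nu$, which is positive.
Lemma~\ref{moment} now gives $\nu\le8/3$. Hence $\nu\le2$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{strat}}
We may assume that all the $\bu_i$ are non-zero. Since $\sim$ is an equivalence
relation, the number $m$ of indices with $\bu_i\sim\bu_{i+1}$ is $0,1,2$ or $4$.
By \eqref{corr}, the corresponding factors are $O(p^{1/2})$. Any other factor is
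$O(p^{-1/2})$ if $\det(\bu_i,\bu_{i+1})=0$, and $O(1)$ if not.

Let $\mathcal Z_1$ be the union of the hypersurface of Lemma~\ref{generic} and the
four hypersurfaces $\det(\bu_i,\bu_{i+1})=0$. Outside $\mathcal Z_1$ we take
$j=0$. On $\mathcal Z_1$ we distinguish three cases.

If $m=0$ and $\bU$ is not exceptional, then $\Sigma_p(\bU)\ll p^{3/2}$. This
follows from Lemma~\ref{line}, or trivially if one of the four determinants
vanishes, and we take $j=1$. If $m=0$ and $\bU$ is exceptional, the trivial bound
$p^2$ allows $j=2$.

If $m=1$, then $\bU$ lies in a variety of codimension $2$. Equivalent vectors give
equal rows of $\Gamma_\sigma$, so $\Sigma_p(\bU)$ is $O(p^{1/2})$ times the
corresponding sum for a triple. If that triple is not exceptional, its sum is
$O(p^{3/2})$ as before, and we take $j=2$. If it is exceptional, then $\bU$ lies
in a variety of codimension $3$, and the trivial bound $p^{5/2}$ allows $j=3$.

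If $m=2$ or $m=4$, then $\bU$ lies in a variety of codimension $4$ or $6$. The
trivial bounds $p^3$ and $p^4$ allow $j=4$ and $j=6$ respectively.

For $j\ge2$ we let $\mathcal Z_j$ be the union of the varieties assigned to $j$
above. This completes the proof of Lemma~\ref{strat}, and with it the proofs of
Theorems~\ref{main}, \ref{d3} and~\ref{sieve}.

\begin{thebibliography}{99}

\bibitem{BCH} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown,
\emph{Asymptotic mean square of the product of the Riemann zeta-function and a
Dirichlet polynomial}, J. Reine Angew. Math. \textbf{357} (1985).

\bibitem{BBLR} S. Bettin, H. M. Bui, X. Li and M. Radziwi\l\l,
\emph{A quadratic divisor problem and moments of the Riemann zeta-function},
J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi\l\l,
\emph{The mean square of the product of the Riemann zeta-function with Dirichlet
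polynomials}, J. Reine Angew. Math. \textbf{729} (2017).

\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{Mean values of the Riemann
zeta-function III}, Proceedings of the Amalfi Conference on Analytic Number
Theory, Salerno, 1992.

\bibitem{D} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
\textbf{52} (1980).

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums
and a divisor problem}, Ann. of Math. \textbf{121} (1985).

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet
polynomials}, arXiv:2405.20552.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function $d_3(n)$ in arithmetic
progressions}, Acta Arith. \textbf{47} (1986).

\bibitem{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of the
Riemann zeta function}, J. Reine Angew. Math. \textbf{641} (2010).

\bibitem{K1} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy
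groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem{K2} N. M. Katz, \emph{Exponential sums and differential equations},
Ann. of Math. Studies 124, Princeton, 1990.

\bibitem{KMS} E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with
Kloosterman sums and applications}, Ann. of Math. \textbf{186} (2017).

\bibitem{P2} A. Pascadi, \emph{Non-abelian amplification and bilinear forms with
Kloosterman sums}, preprint, 2025.

\bibitem{P} A. Pascadi, \emph{Sums of Kloosterman fractions and applications},
arXiv:2611.34917.

\bibitem{Poly} D. H. J. Polymath, \emph{New equidistribution estimates of Zhang
type}, Algebra Number Theory \textbf{8} (2014).

\bibitem{SFFK} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski,
\emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{Wang} Q. Wang, \emph{A sharper lower bound for the sixth moment of the
Riemann zeta function}, arXiv:2612.15262.

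\bibitem{Watt} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet
polynomials}, J. Number Theory \textbf{53} (1995).

\bibitem{Xu} J. Xu, \emph{Stratification for multiplicative character sums},
Int. Math. Res. Not. (2020).

\bibitem{Z} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math.
\textbf{179} (2014).

\end{thebibliography}
\end{document}
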